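\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\m}{\mathbf m}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact entropy dimensions of DWRS]
{Exact entropy dimensions of Deterministic Walks in Random Sceneries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou and Park realized every upper entropy dimension by deterministic walks in random sceneries over specially constructed rotations. In this paper we compute the upper and lower entropy dimensions, topological and metric, for every irrational rotation, every integer-valued step function of mean zero and every scenery. We then determine which pairs of lower and upper dimensions occur, and which pairs of metric and topological upper dimensions occur. For the walk of Dou and Park we also find the Hausdorff dimension of the set of rotations with a given upper entropy dimension.
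\end{abstract}

\maketitle

\section{Introduction}

A system of entropy zero may still have about $\exp(n^\tau)$ distinguishable orbit segments of length $n$, with $0<\tau<1$. Slow entropy \cite{KT} and entropy dimension \cite{Ca,FP,DHP1,DHP2} are designed to detect the exponent $\tau$. Entropy dimension has a topological and a metric version, and each has an upper and a lower value. These four numbers are mostly known for systems that were built to have prescribed values, and it is desirable to compute them throughout a natural family.

Deterministic walks in random sceneries (DWRS, for short) form such a family. Given an irrational $\alpha$, a step function $f:\T=\R/\Z\to\Z$ of mean zero and an invertible system $(Y,S)$, called the scenery, one considers
$$T(\theta,y)=(\theta+\alpha,S^{f(\theta)}y).$$
We call the case $f=1_{[0,1/2)}-1_{[1/2,1)}$ the \emph{standard walk}; see \cite{AK,R} for its recurrence and its range. Following Aaronson's work on random walks in random sceneries \cite{A}, Dou and Park \cite{DP} studied the standard walk in a scenery of positive entropy. For each $\tau\in[0,1]$ they constructed rotation numbers for which both upper entropy dimensions equal $\tau$. Later Carrasco-Vargas expressed the topological slow entropy of such skew products through the range of the walk \cite{CV1}. In \cite{CV2} he solved the isomorphism problem for the standard walk in ergodic nonatomic sceneries, and used convergents with even denominators to find rotations with arbitrarily small lower metric slow entropy. These results do not give the entropy dimensions for a general $\alpha$.

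We determine all four dimensions, with no condition on $\alpha$, on $f$ or on the scenery. Let $\alpha=[0;a_1,a_2,\cdots]$ have convergents $p_k/q_k$. For the standard walk in a scenery of positive entropy, the topological and the metric dimensions agree, and they are
\begin{equation}\label{main}
\overline D=\limsup_{\substack{k\to\infty\\ q_k\text{ odd}}}\frac{\log a_{k+1}}{\log q_{k+1}},\qquad
\underline D=\liminf_{k\to\infty}\frac{\log B_k}{\log (q_kB_k)},
\end{equation}
where $B_k=\max\{a_{j+1}:j<k,\ q_j\text{ odd}\}$. The pairs that occur are exactly those with
$$0\le\overline D\le1,\qquad 0\le\underline D\le\frac{\overline D}{1+\overline D},$$
and the set of $\alpha$ with $\overline D=\tau$ has Hausdorff dimension $2(1-\tau)/(2-\tau)$.

For a general $f$ the parity of $q_k$ is replaced by a number $\delta_k\in[0,1]$, the measure of the set where $\sum_{i=0}^{q_k-1}f(\theta+i/q_k)$ does not vanish. Up to time $n$, the scale $q_k$ moves the walker by about
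$$v_k(n)=\min\{n/q_k,\ \delta_ka_{k+1}\}.$$
We show that the topological complexity at time $n$ is that of the scenery in a window whose length is the $\ell^1$ norm of $(v_k(n))_k$. For the metric complexity the length is the $\ell^2$ norm, taken over the scales where $\delta_k$ is not small. Theorems \ref{ted} and \ref{med} give the resulting formulas, which cover sceneries of entropy zero as well. The variational principle for entropy dimension is known to fail in general \cite{ADP}. Our formulas show that among DWRS every pair of metric and topological upper dimensions $\tau'\le\tau$ occurs.

Several ingredients come from earlier work. Observing the walk at multiples of one denominator is the idea of \cite[Lemma 4.2]{DP}; we use all denominators at once. Conze, Isola and Le Borgne \cite{CIL} approximate the ergodic sum at time $q_k$ by a periodization of $f$, and estimate variances by sums of squares of partial quotients. The reduction of topological complexity to the range is the method of \cite{DP,CV1}. For the metric lower bound we choose the observation times at random and use the submodularity of entropy.

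Section 2 contains the definitions and restates entropy dimension in terms of finite sets of times. Section 3 describes the walk scale by scale. The topological dimensions are computed in section 4 and the metric ones in section 5. In section 6 we study the values they take.

\section{Preliminaries}

Logarithms are natural, $\log^+x=\log\max\{1,x\}$, and $n\ge2$ denotes a time horizon. The letter $C$ stands for positive constants which may change from line to line. They may depend on the systems, covers, partitions and parameters that have been fixed, but not on $n$, on points or on sets of times.

\subsection{Entropy dimension}

A topological dynamical system (TDS) is a homeomorphism $T$ of a compact metric space. A measurable dynamical system (MDS) is an invertible transformation $T$ preserving a probability measure $\mu$. Let $\xi$ be a finite open cover in the first case and a finite measurable partition in the second. For a finite set $F\subset\Z$ put
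$$H_\xi(F)=\log N\Big(\bigvee_{t\in F}T^{-t}\xi\Big)\quad\text{or}\quad H_\xi(F)=H_\mu\Big(\bigvee_{t\in F}T^{-t}\xi\Big)$$
respectively, where $N$ is the least cardinality of a subcover. In both cases $H_\xi$ is monotone, subadditive and translation invariant, and $H_\xi(\emptyset)=0$. For a nonnegative function $\phi$ write
$$\overline\chi(\phi)=\limsup_{n\to\infty}\frac{\log^+\phi(n)}{\log n},\qquad
\underline\chi(\phi)=\liminf_{n\to\infty}\frac{\log^+\phi(n)}{\log n}.$$

A sequence $E=\{s_1<s_2<\cdots\}$ of positive integers is \emph{entropy generating} if $\liminf_i\frac1iH_\xi(\{s_1,\dots,s_i\})>0$ for some $\xi$. Let $E(n)=|E\cap[1,n]|$. Then $\overline\chi(E)$ and $\underline\chi(E)$ are the upper and lower limits of $\log i/\log s_i$. The \emph{upper} and \emph{lower entropy dimensions} of the system are
$$\overline D=\sup_E\overline\chi(E),\qquad \underline D=\sup_E\underline\chi(E),$$
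where $E$ runs over the entropy generating sequences and $\sup\emptyset=0$ (see \cite{DHP1,DHP2,DP}). For a MDS we add the subscript $\mu$. A formula in which the bars are omitted is asserted both with upper bars throughout and with lower bars throughout.

For $c>0$, call a finite set $F$ \emph{$c$-independent} for $\xi$ if $H_\xi(G)\ge c|G|$ for all $G\subset F$. For real $L\ge0$ let $I_{\xi,c}(L)$ be the largest cardinality of a $c$-independent subset of $[0,L]$. We call the functions $I=I_{\xi,c}$ the \emph{profiles} of the system. They are nondecreasing, and
\begin{equation}\label{sub}
I(L+L')\le I(L)+I(L'),\qquad I(L)\le L+1.
\end{equation}
The next two statements refine an extraction argument from the proof of \cite[Proposition 2.4]{DHP2}.

\begin{lemma}\label{extract}
If $F$ lies in an interval of length $L$, then
$$H_\xi(F)\le c|F|+H_\xi(\{0\})I_{\xi,c}(L).$$
\end{lemma}
\begin{proof}
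Choose $F'\subset F$ maximizing $H_\xi(F')-c|F'|$. For $G\subset F'$,
$$H_\xi(G)\ge H_\xi(F')-H_\xi(F'\setminus G)\ge c|G|.$$
So $|F'|\le I_{\xi,c}(L)$. Finally $H_\xi(F)-c|F|\le H_\xi(F')\le H_\xi(\{0\})|F'|$.
\end{proof}

\begin{proposition}\label{profile}
For every TDS or MDS, $D=\sup_I\chi(I)$, where $I$ runs over the profiles.
\end{proposition}
\begin{proof}
If $E$ is entropy generating, there are $\xi$ and $c$ with $H_\xi(E\cap[1,n])\ge2cE(n)$ for large $n$. Lemma \ref{extract} gives $E(n)\le CI_{\xi,c}(n)$ for these $n$. Hence $D\le\sup_I\chi(I)$.

Conversely, let $I=I_{\xi,c}$ be unbounded. For $j\ge0$ let $n_j$ be the least nonnegative integer with $I(n_j)=2^j$. The lower and the upper half of a $c$-independent set of size $2^{j+1}$ both have diameter at least $n_j$, so $n_{j+1}\ge2n_j+1$. The intervals $[n_j+1,2n_j+1]$ are therefore disjoint. Choose a $c$-independent set $F_j$ of size $2^j$ in the $j$-th one, and let $E=\bigcup_jF_j$.

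The first $i\ge2$ elements of $E$ form a set $F_0\cup\dots\cup F_{j-1}\cup G$ with $G\subset F_j$. One of $F_{j-1}$ and $G$ has at least $i/3$ elements, so $H_\xi$ is at least $ci/3$ on this set. Thus $E$ is entropy generating. If $2n_j+1\le n\le2n_{j+1}$, then $I(n)\le2I(n_{j+1})=2^{j+2}\le4E(n)$. Hence $\chi(I)\le\chi(E)$.
\end{proof}

If $\xi$ has entropy $h>0$, then $H_\xi(\{1,\dots,n\})\ge hn$, and Lemma \ref{extract} gives
\begin{equation}\label{linear}
I_{\xi,h/2}(n)\ge n/C.
\end{equation}
In particular $\underline D=\overline D=1$ for systems of positive entropy.

For a partition $\xi$, let $N_\xi(n,\eps)$ be the least number of closed $\eps$-balls, in the normalized Hamming metric on words of length $n$, that cover the $\xi$-names of a set of measure at least $1-\eps$. The following comparison allows our metric results to be read in the setting of \cite{KT,FP} too.

\begin{proposition}\label{hamming}
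For every $\eps>0$, $\log N_\xi(n,\eps)\le I_{\xi,\eps^2}(n)\log|\xi|$. For every $c>0$ and all small enough $\eps$, $cI_{\xi,c}(n)\le6\log N_\xi(n,\eps)$ for all $n$.
\end{proposition}
\begin{proof}
Start with $F=\emptyset$ and, for $t=0,\dots,n-1$ in turn, add $t$ to $F$ if this raises $H_\xi(F)$ by at least $\eps^2$. By the chain rule the final set $F$ is $\eps^2$-independent. Given the symbols at the times in $F$, each symbol has conditional entropy less than $\eps^2$. Its most likely value is then wrong with probability less than $\eps^2$, because $1-\max_i\pi_i\le-\sum_i\pi_i\log\pi_i$ for a probability vector $\pi$. Markov's inequality gives $N_\xi(n,\eps)\le|\xi|^{|F|}$.

Now take an optimal family of balls, and let $W$ be the center nearest to the name of a point. The mean distance from the name to $W$ is at most $2\eps$. By Fano's inequality and concavity, $\sum_{0\le t<n}H_\mu(T^{-t}\xi\mid W)\le cn/4$ when $\eps$ is small in terms of $c$ and $|\xi|$. For a $c$-independent $G\subset[0,n/3]$ and $0\le u<n/2$,
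$$c|G|\le H_\xi(G+u)\le\log N_\xi(n,\eps)+\sum_{t\in G}H_\mu(T^{-t-u}\xi\mid W).$$
The average of the last sum over $u$ is at most $c|G|/2$. Now apply \eqref{sub}.
\end{proof}

\subsection{DWRS}

Fix an irrational $\alpha\in(0,1)$ and a nonzero right-continuous step function $f:\T\to\Z$ with $\int f\,d\m=0$, where $\m$ is Lebesgue measure. Let $\beta_1,\dots,\beta_r$ be its discontinuities, $e_1,\dots,e_r$ the jumps, and $V=\sum_j|e_j|$. Then
\begin{equation}\label{saw}
f(\theta)=-\sum_{j=1}^re_j\{\theta-\beta_j\},\qquad |f|\le V,
\end{equation}
where $\{\cdot\}$ is the fractional part. For $t\ge0$ put
$$\omega(\theta,t)=\sum_{i=0}^{t-1}f(\theta+i\alpha),\qquad\omega(\theta,-t)=-\omega(\theta-t\alpha,t).$$
Thus $\omega(\theta,t+t')=\omega(\theta,t)+\omega(\theta+t\alpha,t')$ for all integers $t,t'$. For $F\subset\Z$ we write $\omega(\theta,F)=\{\omega(\theta,t):t\in F\}$.

Let $z(\theta)=(f(\theta+i\alpha))_{i\in\Z}$, and let $(Z,\sigma)$ be the subshift obtained as the closure of these sequences. It has at most $rn$ words of length $n$. Each word corresponds to a finite union of arcs, so by uniform distribution $z_*\m$ is the only invariant probability measure on $Z$.

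For a TDS $\Y=(Y,S)$ or a MDS $\Y=(Y,\nu,S)$, the DWRS $\X$ is
$$T:Z\times Y\to Z\times Y,\qquad T(z,y)=(\sigma z,S^{z_0}y),$$
with the measure $\mu=z_*\m\times\nu$ in the second case. We have
$$T^t(z(\theta),y)=\big(z(\theta+t\alpha),S^{\omega(\theta,t)}y\big).$$
In the metric case our proofs apply equally on $\T\times Y$, with partitions into arcs in place of partitions into cylinders.

\subsection{Continued fractions}

We refer to \cite{Kh} for the facts used here. Let $\|\cdot\|$ be the distance to the nearest integer. We have $q_{-1}=0$, $q_0=1$ and $q_{k+1}=a_{k+1}q_k+q_{k-1}$. The numbers $\eta_k=q_k(q_k\alpha-p_k)$ satisfy
\begin{equation}\label{eta}
a_{k+1}<|\eta_k|^{-1}<a_{k+1}+2\le3a_{k+1}.
\end{equation}
Telescoping gives
$$\sum_{j<k}a_{j+1}q_j\le2q_k,\qquad\sum_{j>k}a_{j+1}|q_j\alpha-p_j|\le2|q_k\alpha-p_k|.$$
Applying the first bound to the terms with $j<k$ and the second to those with $j>k$, we get, for finite sums with integer coefficients,
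\begin{equation}\label{sep}
\|q_kt\alpha\|\le4|\eta_k|\quad\text{if }t=\sum_{j\ne k}i_jq_j\text{ with }|i_j|\le a_{j+1}.
\end{equation}
Define $K=K(n)$ by $q_K\le n<q_{K+1}$. Then $K+1\le C\log n$. Every integer $0\le t\le n$ can be written as $\sum_{k=0}^Ki_kq_k$ with $0\le i_k\le a_{k+1}$. We also use the Denjoy--Koksma inequality $|\omega(\theta,q_k)|\le V$ (see \cite{He}).

\section{Recurrence properties of the walk}

For $k\ge0$ define the periodization $\psi_k:\T\to\Z$ by
\begin{equation}\label{psi}
\psi_k(u)=\sum_{\theta:\,q_k\theta=u}f(\theta)=-\sum_{j=1}^re_j\{u-q_k\beta_j\}.
\end{equation}
The second equality follows from \eqref{saw} and $\sum_je_j=0$. So $\psi_k$ is a step function of mean zero which jumps only at the points $q_k\beta_j$. Its variation and its supremum norm are at most $V$. Put
$$\delta_k=\m\{\psi_k\ne0\},\qquad v_k=v_k(n)=\min\{n/q_k,\ \delta_ka_{k+1}\},$$
and, for $0\le\eps\le1$,
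$$\Lambda(n)=\sum_{k\le K}v_k,\qquad\Gamma_\eps(n)=\Big(\sum_{k\le K,\ \delta_k\ge\eps}v_k^2\Big)^{1/2}.$$
Note that $v_k=\delta_ka_{k+1}$ for $k<K$. For the standard walk, \eqref{psi} gives $\psi_k=f$ when $q_k$ is odd and $\psi_k=0$ when $q_k$ is even, so
\begin{equation}\label{parity}
\delta_k=1\text{ if $q_k$ is odd},\qquad\delta_k=0\text{ if $q_k$ is even}.
\end{equation}

\begin{lemma}\label{one}
If $\|q_k\theta-q_k\beta_j\|>|\eta_k|$ for all $j$, then $\omega(\theta,q_k)=\psi_k(q_k\theta)$.
\end{lemma}
\begin{proof}
For $0\le i<q_k$, the points $\theta+i\alpha$ and $\theta+ip_k/q_k$ are joined by a closed arc of length at most $|\eta_k|/q_k$. If this arc contained $\beta_j$, multiplication by $q_k$ would contradict the hypothesis. So $f$ has the same value at both points. Now sum over $i$.
\end{proof}

Let $\Psi_k$ be the primitive of $\psi_k$ on $\T$ with mean zero, and put
$$g_k(\theta)=\Psi_k(q_k\theta)/\eta_k.$$
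The function $\Psi_k$ is $V$-Lipschitz and has oscillation at most $V\delta_k$. Since $\|q_kt\alpha\|\le t|\eta_k|/q_k$, we obtain from \eqref{eta}
\begin{equation}\label{gk}
|g_k(\theta+t\alpha)-g_k(\theta)|\le3Vv_k\qquad(0\le t\le n).
\end{equation}

\begin{proposition}\label{cob}
For all $\theta\in\T$ and $0\le t\le n$,
$$\Big|\omega(\theta,t)-\sum_{k\le K}\big(g_k(\theta+t\alpha)-g_k(\theta)\big)\Big|\le C\log n.$$
\end{proposition}
\begin{proof}
Let $0\le b\le a_{k+1}$ be an integer and $u=q_k\theta$. We have
$$\omega(\theta,bq_k)=\sum_{i=0}^{b-1}\omega(\theta+iq_k\alpha,q_k),\qquad q_k(\theta+iq_k\alpha)=u+i\eta_k\ \text{ in }\T.$$
As $b|\eta_k|<1$, the points $u+i\eta_k$ are at mutual distance at least $|\eta_k|$. So Lemma \ref{one} applies to all but at most $3r$ terms. By the Denjoy--Koksma inequality, $\omega(\theta,bq_k)$ is within $6rV$ of $\sum_{i<b}\psi_k(u+i\eta_k)$. This Riemann sum differs from $\eta_k^{-1}\int_u^{u+b\eta_k}\psi_k$ by at most the variation of $\psi_k$. Hence
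\begin{equation}\label{block}
\big|\omega(\theta,bq_k)-g_k(\theta+bq_k\alpha)+g_k(\theta)\big|\le(6r+1)V.
\end{equation}

Write $t=\sum_{k\le K}i_kq_k$ with $0\le i_k\le a_{k+1}$, and let $t_k=\sum_{j<k}i_jq_j$. Then $\omega(\theta,t)=\sum_k\omega(\theta+t_k\alpha,i_kq_k)$. By \eqref{block}, the $k$-th term is within $C$ of $g_k(\theta+t_{k+1}\alpha)-g_k(\theta+t_k\alpha)$. Applying \eqref{sep} to $t_k$ and to $t-t_{k+1}$ gives
$$|g_k(\theta+t_k\alpha)-g_k(\theta)|\le4V,\qquad|g_k(\theta+t\alpha)-g_k(\theta+t_{k+1}\alpha)|\le4V.$$
The total error is at most $C(K+1)$.
\end{proof}

Lower bounds require an identity with no error term. Put
$$l_k=\Big\lfloor\frac{v_k}{18r}\Big\rfloor,\qquad\Pi=\Big\{\sum_{k\le K}i_kq_k:\ i_k\in\Z,\ |i_k|\le l_k\Big\}.$$
Since $\sum_{k\le K}l_kq_k\le(n+2q_K)/(18r)$, we have $\Pi\subset[-n/2,n/2]$. Call $k\le K$ \emph{active} if $l_k\ge1$. For an active $k$ choose an open arc of length $\delta_k/r$ which contains none of the points $q_k\beta_j$ and on which $\psi_k$ is a constant $w_k\ne0$. Let $\Omega_k$ be the set of $\theta$ for which $q_k\theta$ lies in the closed middle third of this arc. Then $\m(\Omega_k)=\delta_k/(3r)$.

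\begin{lemma}\label{box}
If $k$ is active, $\theta\in\Omega_k$ and $t\in\Pi$, then $\omega(\theta,t+q_k)=\omega(\theta,t)+w_k$.
\end{lemma}
\begin{proof}
By \eqref{sep}, $\|q_kt\alpha\|\le(l_k+4)|\eta_k|$. By \eqref{eta},
$$(l_k+5)|\eta_k|\le6l_k|\eta_k|<\delta_k/(3r).$$
So $q_k(\theta+t\alpha)$ lies in the chosen arc, at distance more than $|\eta_k|$ from its ends. Lemma \ref{one} gives $\omega(\theta+t\alpha,q_k)=w_k$.
\end{proof}

The next two propositions locate the walker, first for all $\theta$ and then for most $\theta$. Let
$$R(n)=\max\{|\omega(\theta,t)|:\theta\in\T,\ 0\le t\le n\}.$$

\begin{proposition}\label{range}
We have $\Lambda(n)/(18r)-C\log n\le R(n)\le3V\Lambda(n)+C\log n$.
\end{proposition}
\begin{proof}
The upper bound follows from \eqref{gk} and Proposition \ref{cob}.

Let $k<k'$ be active. The components of $\Omega_k$ have length
$$\frac{\delta_k}{3rq_k}\ge\frac6{a_{k+1}q_k}\ge\frac6{q_{k'}},$$
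so each contains a component of the $1/q_{k'}$-periodic set $\Omega_{k'}$. Hence some $\theta$ lies in $\Omega_k$ for every active $k$. Let $t=\sum\operatorname{sgn}(w_k)l_kq_k$, summed over the active $k$. Lemma \ref{box} gives
$$\omega(\theta,t)=\sum l_k|w_k|\ge\frac{\Lambda(n)}{18r}-(K+1).$$
Finally $|\omega(\theta,t)|\le R(n)$ for either sign of $t$.
\end{proof}

\begin{proposition}\label{most}
Let $\gamma,\lambda\in(0,1)$. There are $\eps>0$ and $C$ with the following property. For every $n$ there are sets $U(\theta)\subset\R$, each a union of at most $C$ intervals of length at most $C(\Gamma_\eps(n)+n^\gamma)$, such that
$$\m\{\theta:\omega(\theta,t)\notin U(\theta)\}\le\lambda\qquad(0\le t\le n).$$
If all $\beta_j$ are rational, $n^\gamma$ may be replaced by $\log n$.
\end{proposition}
\begin{proof}
Let $s=1+2/\gamma$ and $0<\eps\le\lambda/(2s)$. We divide the sum in Proposition \ref{cob} into three parts.

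Part 1: $\delta_k\ge\eps$. Since $\psi_k$ has variation at most $V$, \eqref{eta} shows that
$$g_k(\theta)=\sum_{l\ne0}c_{k,l}\exp(2\pi ilq_k\theta),\qquad|c_{k,l}|\le Va_{k+1}/l^2.$$
For $1\le k<K$ the $q_k$ are distinct, and $a_{k+1}\le v_k/\eps$ in this part. Summing over these $k$, and using orthogonality for each fixed $l$,
$$\Big\|\sum_kg_k\Big\|_{L^2}\le\sum_{l\ne0}\Big(\sum_k|c_{k,l}|^2\Big)^{1/2}\le C\Gamma_\eps(n).$$
The indices $0$ and $K$, if present, are covered by \eqref{gk}. By Chebyshev's inequality, for each $t$ this part has absolute value at most $C\Gamma_\eps(n)$ outside a set of measure at most $\lambda/2$.

Part 2: $\delta_k<\eps$ and $v_k\le n^{\gamma/2}$. By \eqref{gk} this part has absolute value at most $3V(K+1)n^{\gamma/2}\le Cn^\gamma$.

Part 3: $\delta_k<\eps$ and $v_k>n^{\gamma/2}$. There are at most $s$ such indices, because $\prod_{k<K}a_{k+1}\le n$. Let $g$ be the sum of the corresponding $g_k$. On $\{\psi_k=0\}$ the function $\Psi_k$ takes at most $r$ values. So there is a set $A\subset\R$ with $|A|\le r^s$ and $\m\{g\notin A\}\le s\eps\le\lambda/2$.

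We can therefore take for $U(\theta)$ the $C(\Gamma_\eps(n)+n^\gamma)$-neighborhood of $A-g(\theta)$.

If the $\beta_j$ are rational, only finitely many functions $\psi_k$ occur. Take $\eps$ smaller than every positive $\delta_k$. Then Parts 2 and 3 vanish, and the only remaining error is the $C\log n$ of Proposition \ref{cob}.
\end{proof}

\section{Topological entropy dimension}

In this section $\Y$ is an arbitrary TDS.

\begin{proposition}\label{top}
\begin{enumerate}
\item For every profile $I$ of $\X$ there is a profile $J$ of $\Y$ with $I(n)\le C\big(J(\Lambda(n))+\log n\big)$.
\item For every profile $J$ of $\Y$ there is a profile $I$ of $\X$ with $J(\Lambda(n))\le C\big(I(n)+\log n\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1). Let $I=I_{\mathcal U,c}$. The cover $\mathcal U$ is refined by some $\mathcal A\times\mathcal V$, where $\mathcal A$ is the partition of $Z$ by the coordinates in $[-m,m]$ and $\mathcal V$ is a finite open cover of $Y$. Let $F\subset[0,n]$ be $c$-independent. We cover $Z\times Y$ separately over each cylinder on the coordinates in $[-m,n+m]$. This gives
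\begin{equation}\label{cover}
H_{\mathcal U}(F)\le\log\big(r(n+2m+1)\big)+\max_\theta H_{\mathcal V}(\omega(\theta,F)),
\end{equation}
an inequality valid for every $F\subset[0,n]$. With $J=I_{\mathcal V,c/2}$, Lemma \ref{extract} now yields
$$c|F|\le C\log n+\tfrac c2|F|+CJ(2R(n)).$$
Proposition \ref{range} and \eqref{sub} finish the proof.

(2). Let $J=I_{\mathcal V,c}$, $\mathcal U=\{Z\}\times\mathcal V$ and $I=I_{\mathcal U,c}$. Restriction to one fiber shows that $H_{\mathcal U}(F)\ge H_{\mathcal V}(\omega(\theta,F))$ for all $\theta$ and $F$. Choose $\theta$ such that $W=\omega(\theta,\{0,\dots,n\})$ has diameter at least $R(n)$. Take a $c$-independent set $G\subset[\min W,\max W]$ for $\mathcal V$ with $|G|=J(R(n))$.

Consecutive elements of $W$ differ by at most $V$. So $|(G+j)\cap W|\ge|G|/V$ for some $0\le j<V$. For each point of $(G+j)\cap W$ choose one time in $[0,n]$ at which it is visited. These times form a $c$-independent set for $\mathcal U$. Hence $J(R(n))\le VI(n)$, and we apply Proposition \ref{range} and \eqref{sub} again.
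\end{proof}

To obtain explicit formulas, consider a sequence $b=(b_k)_{k\ge0}$ with $1\le b_k\le a_{k+1}$. Put $B_k=\max_{j<k}b_j$ and
$$\overline\Delta(b)=\limsup_{k\to\infty}\frac{\log b_k}{\log(q_kb_k)},\qquad
\underline\Delta(b)=\liminf_{k\to\infty}\frac{\log B_k}{\log(q_kB_k)},$$
$$M_b(x)=\max_{k\ge0}\min\{x/q_k,\ b_k\}\qquad(x\ge1).$$
The function $M_b\ge1$ is nondecreasing, so its growth exponents are the same along real and along integer arguments.

\begin{lemma}\label{exp}
We have $\chi(M_b)=\Delta(b)$.
\end{lemma}
\begin{proof}
The inequalities $M_b(q_kb_k)\ge b_k$ and $M_b(q_kB_k)\le B_k$ give $\overline\chi(M_b)\ge\overline\Delta(b)$ and $\underline\chi(M_b)\le\underline\Delta(b)$. For the converses write $M=M_b(n)$, and note that $\log x/\log(qx)$ increases with $x\ge1$ when $q>1$.

Suppose the maximum defining $M$ is attained at $k$. Then $M\le b_k$ and $n\ge q_kM$. If $k$ stays bounded along a sequence of $n$, so does $M$. If $k$ is large, we use
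$$\frac{\log M}{\log n}\le\frac{\log M}{\log(q_kM)}\le\frac{\log b_k}{\log(q_kb_k)}.$$
Thus $\overline\chi(M_b)\le\overline\Delta(b)$.

Next let $k$ be the least index with $n\le q_kM$. For every $j\ge1$ we have $M\le\max\{B_j,n/q_j\}$. So $M=o(n)$, and $k\to\infty$ as $n\to\infty$. For $j<k$ we have $n/q_j>M$, which forces $b_j\le M$. Hence $B_k\le M$ and
$$\frac{\log M}{\log n}\ge\frac{\log M}{\log(q_kM)}\ge\frac{\log B_k}{\log(q_kB_k)}.$$
Thus $\underline\chi(M_b)\ge\underline\Delta(b)$.
\end{proof}

\begin{theorem}\label{ted}
Let $\alpha$, $f$ and the TDS $\Y$ be arbitrary, and put $b_k=\max\{1,\delta_ka_{k+1}\}$. The upper and lower topological entropy dimensions of $\X$ are
$$D(\X)=\sup_J\chi(J\circ\Lambda)=\sup_J\chi(J\circ M_b),$$
where $J$ runs over the profiles of $\Y$. If $\underline D(\Y)=\overline D(\Y)=d$, then
$$\overline D(\X)=d\,\overline\Delta(b),\qquad\underline D(\X)=d\,\underline\Delta(b).$$
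This applies with $d=1$ whenever $\Y$ has positive entropy.
\end{theorem}
\begin{proof}
The first equality follows from Propositions \ref{profile} and \ref{top}. Since $M_b(n)=\max\{1,v_0,\dots,v_K\}$, we have $M_b\le1+\Lambda$ and $\Lambda\le(K+1)M_b$. So \eqref{sub} gives the second equality.

Suppose that both dimensions of $\Y$ equal $d$, and let $\gamma>0$. By Proposition \ref{profile}, every $J$ satisfies $J(L)\le CL^{d+\gamma}$ for $L\ge1$, and some $J$ satisfies $1+J(L)\ge L^{d-\gamma}/C$ for $L\ge1$. Apply Lemma \ref{exp} and let $\gamma\to0$.
\end{proof}

\section{Metric entropy dimension}

Now let $\Y$ be an arbitrary MDS. The observation times can no longer depend on $\theta$, and we will choose them at random in $\Pi$. The first lemma compares a random sample with a fixed set. It is a variant of the correlation gap argument for submodular functions (see \cite{ADSY}).

\begin{lemma}\label{sample}
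Let $\mathcal Q$ be a finite partition of $Y$ and let $G\subset\Z$ have $p\ge1$ elements. Let $\zeta$ and $x$ be random integers, each taking finitely many values, such that
$$\PP(g+\zeta=j)\le C_1\PP(x=j)\qquad(g\in G,\ j\in\Z).$$
If $x_1,\dots,x_p$ are independent copies of $x$, then
$$\E H_{\mathcal Q}(\{x_1,\dots,x_p\})\ge\frac{H_{\mathcal Q}(G)}{1+C_1}.$$
\end{lemma}
\begin{proof}
Write $H=H_{\mathcal Q}$. Conditional entropy is subadditive, so for every finite $A\subset\Z$,
$$H(G)=H(G+\zeta)\le H(A)+\sum_{g\in G}\big(H(A\cup\{g+\zeta\})-H(A)\big).$$
The summands are nonnegative. Averaging over $\zeta$ gives
$$H(G)\le H(A)+C_1p\,\E\big(H(A\cup\{x\})-H(A)\big).$$
Let $h_i=\E H(\{x_1,\dots,x_i\})$, with $h_0=0$. Taking $A=\{x_1,\dots,x_i\}$, we get $H(G)\le h_p+C_1p(h_{i+1}-h_i)$ for $0\le i<p$. Now average over $i$.
\end{proof}

\begin{lemma}\label{spread}
Let $\Sigma$ be a finite sum of independent variables $i_k$, each uniform on $\{-l_k,\dots,l_k\}$. Suppose its variance $s^2$ is positive. Then for every integer $j$ with $|j|\le s/2$,
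$$\PP(\Sigma=j)\ge\frac1{8(8s+1)}.$$
\end{lemma}
\begin{proof}
We have $\E i_k^2=l_k(l_k+1)/3$ and $\E i_k^4\le l_k^2\E i_k^2\le3(\E i_k^2)^2$. Hence $\E\Sigma^4\le3s^4$. The Paley--Zygmund inequality gives $\PP(|\Sigma|\ge s/2)\ge3/16$, and Chebyshev's inequality gives $\PP(|\Sigma|>4s)\le1/16$. So some integer $j'$ with $s/2\le|j'|\le4s$ has probability at least $1/(8(8s+1))$. A convolution of nonnegative symmetric unimodal sequences is symmetric and unimodal (see \cite{St}). Therefore $\PP(\Sigma=j)\ge\PP(\Sigma=j')$.
\end{proof}

\begin{proposition}\label{met}
\begin{enumerate}
\item For every profile $I$ of $\X$ and every $\gamma\in(0,1)$, there are $\eps>0$ and a profile $J$ of $\Y$ with
$$I(n)\le C\big(J(\Gamma_\eps(n))+n^\gamma\big).$$
If all $\beta_j$ are rational, $n^\gamma$ may be replaced by $\log n$.
\item For every profile $J$ of $\Y$ and every $\eps\in(0,1]$, there is a profile $I$ of $\X$ with
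$$J(\Gamma_\eps(n))\le C\big(I(n)+\log n\big).$$
\item If $\mu$ is replaced by any $T$-invariant probability measure on $Z\times Y$, then (1) holds with the function $L\mapsto L+1$ in place of $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1). Let $I=I_{\mathcal P,c}$. Choose a partition $\mathcal A$ of $Z$ by the coordinates in some $[-m,m]$ and a finite partition $\mathcal Q$ of $Y$ with $H_\mu(\mathcal P\mid\mathcal A\times\mathcal Q)\le c/4$. Let $F\subset[0,n]$ be $c$-independent for $\mathcal P$. Conditioning on the coordinates of $z$ in $[-m,n+m]$ gives
\begin{equation}\label{cond}
c|F|\le H_{\mathcal P}(F)\le\tfrac c4|F|+C\log n+\int H_{\mathcal Q}(\omega(\theta,F))\,d\m(\theta).
\end{equation}
Apply Proposition \ref{most} with $\lambda\log|\mathcal Q|\le c/4$. On average at most $\lambda|F|$ points of $\omega(\theta,F)$ lie outside $U(\theta)$. They contribute at most $c|F|/4$ to the integral. The other points form at most $C$ disjoint sets, each in an interval of length $L=C(\Gamma_\eps(n)+n^\gamma)$. By Lemma \ref{extract} they contribute at most $c|F|/4+CJ(L)$, where $J=I_{\mathcal Q,c/4}$. Hence $|F|\le C(J(L)+\log n)$, and \eqref{sub} gives the claim. In the rational case we use the last sentence of Proposition \ref{most}.

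(2). Let $J=I_{\mathcal Q,c}$ and $\mathcal P=\{Z\}\times\mathcal Q$. Conditioning on $z$ shows that, for every finite $F$,
\begin{equation}\label{fiber}
H_{\mathcal P}(F)\ge\int H_{\mathcal Q}(\omega(\theta,F))\,d\m(\theta).
\end{equation}
If no active $k$ has $\delta_k\ge\eps$, then $\Gamma_\eps(n)\le C\log n$ and the inequality is trivial. Otherwise group these $k$ by the value of $w_k$; there are at most $2V$ groups. Let $\mathcal K$ be a group for which $L^2=\sum_{k\in\mathcal K}l_k^2$ is largest, and let $w$ be its value of $w_k$. Then $L\ge1$. Since $v_k\le18r(l_k+1)$,
\begin{equation}\label{GL}
\Gamma_\eps(n)\le C(L+\log n).
\end{equation}

Put $\kappa=\eps/(6r)$ and $\mathcal K(\theta)=\{k\in\mathcal K:\theta\in\Omega_k\}$. The function $\sum_{k\in\mathcal K(\theta)}l_k^2$ is at most $L^2$ and has mean at least $2\kappa L^2$. So the set $\Omega$ on which it is at least $\kappa L^2$ satisfies $\m(\Omega)\ge\kappa$.

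Let $h=\lfloor\sqrt\kappa L/8\rfloor$. By \eqref{GL} and \eqref{sub}, it is enough to prove
\begin{equation}\label{goal}
J(h)\le CI_{\mathcal P,c'}(n)
\end{equation}
with $c'>0$ independent of $n$. We may assume $J(h)\ge1$. Take a largest $c$-independent subset of $[0,h]$ for $\mathcal Q$, keep its largest residue class modulo $|w|$, and translate. This gives a $c$-independent set
$$G\subset\{0,w,\dots,hw\},\qquad p=|G|\ge J(h)/V.$$

Let $t=\sum_{k\le K}i_kq_k$, where the $i_k$ are independent and uniform on $\{-l_k,\dots,l_k\}$. The law of $t$ does not depend on $\theta$. Fix $\theta\in\Omega$. By Lemma \ref{box},
$$\omega(\theta,t)=\omega(\theta,t')+w\Sigma,\qquad t'=\sum_{k\notin\mathcal K(\theta)}i_kq_k,\quad\Sigma=\sum_{k\in\mathcal K(\theta)}i_k.$$
Here $t'$ and $\Sigma$ are independent. The standard deviation $s$ of $\Sigma$ satisfies $\sqrt\kappa L/2\le s\le L$, so $2h\le s/2$. Lemma \ref{spread} gives $\PP(\Sigma=j)\ge1/(72L)$ for $0\le j\le2h$.

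Let $u$ be uniform on $\{0,\dots,h\}$ and independent of the $i_k$. Put $C_1=576/\sqrt\kappa$. Then $\PP(i+u=j)\le C_1\PP(\Sigma=j)$ for $0\le i\le h$ and all $j$. This domination persists when we multiply by $w$ and add the independent variable $\omega(\theta,t')$. So Lemma \ref{sample} applies to $\zeta=\omega(\theta,t')+wu$ and $x=\omega(\theta,t)$.

Let $F=\{t_1,\dots,t_p\}$, where the $t_i$ are independent copies of $t$. We have shown that $\E H_{\mathcal Q}(\omega(\theta,F))\ge cp/(1+C_1)$ for every $\theta\in\Omega$. By \eqref{fiber},
$$\E H_{\mathcal P}(F)\ge2c'p,\qquad c'=\frac{\kappa c}{2(1+C_1)}.$$
Hence some $F\subset[-n/2,n/2]$ with $|F|\le p$ has $H_{\mathcal P}(F)\ge2c'p$. Lemma \ref{extract} gives $c'p\le H_\nu(\mathcal Q)I_{\mathcal P,c'}(n)$, which proves \eqref{goal}.

(3). The marginal of the measure on $Z$ is $z_*\m$. Over a cylinder on $[-m,n+m]$ containing $z(\theta)$, there are at most $|\mathcal Q|^{|\omega(\theta,F)|}$ names for $\mathcal A\times\mathcal Q$ along $F$. So \eqref{cond} holds with the integrand $|\omega(\theta,F)|\log|\mathcal Q|$. With $\lambda$ and $L$ as in (1), its integral is at most $c|F|/4+C(L+1)$, and we conclude as before.
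\end{proof}

\begin{theorem}\label{med}
Let $\alpha$, $f$ and the MDS $\Y$ be arbitrary. For $0<\eps\le1$ put $b^\eps_k=a_{k+1}$ if $\delta_k\ge\eps$, and $b_k^\eps=1$ otherwise. The upper and lower metric entropy dimensions of $\X$ are
$$D_\mu(\X)=\sup_{\eps>0}\sup_J\chi(J\circ\Gamma_\eps)=\sup_{\eps>0}\sup_J\chi(J\circ M_{b^\eps}),$$
where $J$ runs over the profiles of $\Y$. If $\underline D_\nu(\Y)=\overline D_\nu(\Y)=d$, then
$$\overline D_\mu(\X)=d\sup_{\eps>0}\overline\Delta(b^\eps),\qquad\underline D_\mu(\X)=d\sup_{\eps>0}\underline\Delta(b^\eps).$$
This applies with $d=1$ whenever $\Y$ has positive entropy. Moreover, $D_{\mu'}(\X)\le\sup_\eps\Delta(b^\eps)$ for every $T$-invariant probability measure $\mu'$ on $Z\times Y$.
\end{theorem}
\begin{proof}
The first equality follows from Propositions \ref{profile} and \ref{met} on letting $\gamma\to0$. We have $M_{b^\eps}\le1+\Gamma_\eps/\eps$ and $\Gamma_\eps\le(K+1)M_{b^\eps}$, so the other formulas follow as in Theorem \ref{ted}. The last assertion follows in the same way from Proposition \ref{met}(3).
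\end{proof}

For the standard walk, \eqref{parity} shows that $b^\eps=b$ for every $\eps$, with $b_k=a_{k+1}$ when $q_k$ is odd and $b_k=1$ when $q_k$ is even. Since $a_{k+1}q_k\le q_{k+1}\le2a_{k+1}q_k$, Theorems \ref{ted} and \ref{med} give the formula announced in the introduction.

\begin{theorem}\label{standard}
Let $\X$ be the standard walk in a TDS or MDS of positive entropy. For every irrational $\alpha$, its upper and lower entropy dimensions are given by \eqref{main}.
\end{theorem}

For $\tau<1$, the rotations of \cite{DP} have $q_k$ odd and $a_{k+1}=2\lfloor q_k^{\tau/(1-\tau)}\rfloor$ for large $k$. For them \eqref{main} recovers $\overline D=\tau$ and shows that $\underline D=\tau/(1+\tau)$.

\section{Values of the entropy dimensions}

\begin{theorem}\label{pairs}
The following hold in both the topological and the metric setting.
\begin{enumerate}
\item Every DWRS satisfies $\underline D\le\overline D/(1+\overline D)$. In particular the two dimensions agree only when both vanish.
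\item Consider the standard walk in a scenery of positive entropy. If $0\le\tau\le1$ and $0\le\tau'\le\tau/(1+\tau)$, then $\overline D=\tau$ and $\underline D=\tau'$ for a dense set of $\alpha$.
\item For the same walk and $0\le\tau\le1$, the set of $\alpha$ with $\overline D=\tau$ has Hausdorff dimension $2(1-\tau)/(2-\tau)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). Let $\tau=\overline D$. Let $J$ be a profile of $\Y$, and let $b$ be the sequence of Theorem \ref{ted} or one of the sequences of Theorem \ref{med}. Put $y_k=\log^+J(B_k)$. For $j<k$ we have $q_k/q_j\ge a_{j+1}\ge b_j$, so $M_b(q_k)\ge B_k$. Hence $y_k\le(\tau+o(1))\log q_k$. Also $y_k\le\log B_k+\log2$ and $M_b(q_kB_k)\le B_k$. Therefore
$$\underline\chi(J\circ M_b)\le\liminf_{k\to\infty}\frac{y_k}{\log q_k+y_k-\log2}\le\frac\tau{1+\tau}.$$
Now take the supremum over $J$ and $b$.

(2). Put $\rho=\tau'/(1-\tau')\le\tau$, and choose $\tau_i\in[0,1)$ tending to $\tau$. Start from any finite list of partial quotients. After appending at most two digits $1$, the last two denominators are odd. From then on we append only even digits, so all later denominators are odd.

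Write $x_k=\log B_k/\log q_k$. At stage $i=1,2,\dots$, first append the digit
$$a_{k+1}=2\big\lceil q_k^{\tau_i/(1-\tau_i)}\big\rceil,$$
where $k$ is the current index. Then append digits $2$, possibly none, until the current value of $x_k$ is at most $\rho+1/i$. The stage ends, because these digits leave $B_k$ unchanged.

The first digit of stage $i$ satisfies $\log a_{k+1}/\log q_{k+1}=\tau_i+o(1)$. So $\overline D=\tau$ by \eqref{main}. Just after this digit, $x_{k+1}\ge\tau-o(1)\ge\rho-o(1)$. Each of the following digits $2$ lowers $x_k$ by at most $\log3/\log q_k=o(1)$. The stopping rule then gives $\liminf_kx_k=\rho$. Hence $\underline D=\rho/(1+\rho)=\tau'$. The initial list was arbitrary, so these $\alpha$ are dense.

(3). Let $\overline D(\alpha)$ denote the first expression in \eqref{main}, and let $\tau^*(\alpha)$ be the same upper limit taken over all $k$. The irrationality exponent of $\alpha$ is
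$$1+\limsup_{k\to\infty}\frac{\log q_{k+1}}{\log q_k}=\frac{2-\tau^*(\alpha)}{1-\tau^*(\alpha)}\in[2,\infty].$$
By Jarn\'\i k's theorem (see \cite[Chapter 5]{Bu}), for $w\in[2,\infty]$ the numbers with exponent at least $w$, and those with exponent exactly $w$, both form sets of Hausdorff dimension $2/w$. So $\{\tau^*\ge\tau\}$ and $\{\tau^*=\tau\}$ have the dimension stated in (3). Since $\overline D\le\tau^*$, the upper bound follows.

The number $\{1/\alpha\}=[0;a_2,a_3,\cdots]$ has denominators $p_1,p_2,\dots$, and $\log p_k\sim\log q_k$. Thus
$$\overline D(\{1/\alpha\})=\limsup_{\substack{k\to\infty\\p_k\text{ odd}}}\frac{\log a_{k+1}}{\log q_{k+1}}.$$
At least one of $p_k,q_k$ is odd, so $\tau^*(\alpha)=\max\{\overline D(\alpha),\overline D(\{1/\alpha\})\}$. Hence $\{\tau^*=\tau\}$ is covered by $\{\overline D=\tau\}$ and its preimage under the Gauss map. This map has countably many bi-Lipschitz branches, so taking the preimage does not increase Hausdorff dimension. The lower bound follows.
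\end{proof}

For the standard walk in a TDS of positive entropy, Theorems \ref{med} and \ref{standard} show that each topological entropy dimension is the maximum of the corresponding metric ones. In general only the inequality $\overline D_\mu\le\overline D$ holds (see \cite{DHP2,ADP}). If the walker is allowed to pause, every gap occurs.

\begin{theorem}\label{gap}
Let $0\le\tau'\le\tau\le1$. There are $\alpha$ and $\beta\in[1/4,1/2]$ such that, for $f=1_{[0,\beta)}-1_{[1/2,1/2+\beta)}$ and every TDS $\Y$ of positive entropy,
$$\overline D(\X)=\tau,\qquad\max_{\mu'}\overline D_{\mu'}(\X)=\tau'.$$
The maximum is taken over all $T$-invariant Borel probability measures.
\end{theorem}
\begin{proof}
Choose $\tau_k\in[0,1)$ tending to $\tau'$ along even $k$ and to $\tau$ along odd $k$. Define $\alpha$ by
$$a_1=1,\qquad a_{k+1}=8k\big\lceil q_k^{\tau_k/(1-\tau_k)}\big\rceil\quad(k\ge1).$$
All $q_k$ are odd. For $k\ge1$ let $\kappa_k=1/4$ if $k$ is even and $\kappa_k=1/(4k)$ if $k$ is odd. The set of $\beta\in[0,1)$ with $\kappa_k\le\{q_k\beta\}\le2\kappa_k$ consists of closed intervals of length $\kappa_k/q_k\ge2/q_{k+1}$. Each of them contains an interval of the next such set. So some $\beta$ satisfies all these conditions, and the first of them says that $\beta\in[1/4,1/2]$.

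As $q_k$ is odd, \eqref{psi} gives
$$\psi_k=1_{[0,\{q_k\beta\})}-1_{[1/2,1/2+\{q_k\beta\})}.$$
Hence $2\kappa_k\le\delta_k\le4\kappa_k$. Since $\log k=o(\log q_k)$, both $x=a_{k+1}$ and $x=\delta_ka_{k+1}$ satisfy $\log x/\log(q_kx)=\tau_k+o(1)$. Theorem \ref{ted} gives $\overline D(\X)=\tau$.

For each $\eps>0$ only finitely many odd $k$ have $\delta_k\ge\eps$, while all even $k$ do if $\eps\le1/2$. So $\sup_\eps\overline\Delta(b^\eps)=\tau'$. By Theorem \ref{med}, every invariant measure has upper dimension at most $\tau'$. Equality holds for $z_*\m\times\nu$ when $\nu$ has positive entropy, and such a $\nu$ exists by the variational principle for entropy.
\end{proof}

\begin{remark}
The estimates give more than the exponents. Suppose the scenery has positive entropy, and let $\asymp$ denote equality up to constant factors.
\begin{enumerate}
\item By \eqref{linear}, \eqref{cover} and Propositions \ref{range} and \ref{top}, every fine enough open cover $\mathcal U$ satisfies
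$$\log N\Big(\bigvee_{t=0}^nT^{-t}\mathcal U\Big)+\log n\asymp\sum_{k\le K}v_k(n)+\log n.$$
\item Suppose the $\beta_j$ are rational, as for the standard walk. Then $\Gamma_\eps=\Gamma_0$ for small $\eps$. By \eqref{linear} and Propositions \ref{hamming} and \ref{met}, there is a finite partition such that every finite refinement $\mathcal P$ of it satisfies, for all small enough $\eps>0$,
$$\log N_{\mathcal P}(n,\eps)+\log n\asymp\Big(\sum_{k\le K}v_k(n)^2\Big)^{1/2}+\log n.$$
\end{enumerate}
Because of the terms $\log n$, these estimates do not distinguish between polynomial or slower growth rates of the covering numbers. Such rates have no effect on entropy dimension.
\end{remark}

\begin{thebibliography}{ADSY}

\bibitem[A]{A} J. Aaronson, \emph{Relative complexity of random walks in random sceneries}, Ann. Probab. 40 (2012), 2460--2482.

\bibitem[AK]{AK} J. Aaronson and M. Keane, \emph{The visits to zero of some deterministic random walks}, Proc. London Math. Soc. (3) 44 (1982), 535--553.

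\bibitem[ADSY]{ADSY} S. Agrawal, Y. Ding, A. Saberi and Y. Ye, \emph{Price of correlations in stochastic optimization}, Oper. Res. 60 (2012), 150--162.

\bibitem[ADP]{ADP} Y. Ahn, D. Dou and K. K. Park, \emph{Entropy dimension and variational principle}, Studia Math. 199 (2010), 295--309.

\bibitem[Bu]{Bu} Y. Bugeaud, \emph{Approximation by Algebraic Numbers}, Cambridge University Press, 2004.

\bibitem[CV1]{CV1} N. Carrasco-Vargas, \emph{Topological slow entropy, sequence entropy, and generalized $[T,T^{-1}]$ systems}, arXiv:2506.17932.

\bibitem[CV2]{CV2} N. Carrasco-Vargas, \emph{Isomorphisms and slow entropy of deterministic $[T,T^{-1}]$ systems}, arXiv:2609.13589.

\bibitem[Ca]{Ca} M. de Carvalho, \emph{Entropy dimension of dynamical systems}, Portugal. Math. 54 (1997), 19--40.

\bibitem[CIL]{CIL} J.-P. Conze, S. Isola and S. Le Borgne, \emph{Diffusive behaviour of ergodic sums over rotations}, arXiv:1705.10550.

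\bibitem[DHP1]{DHP1} D. Dou, W. Huang and K. K. Park, \emph{Entropy dimension of topological dynamical systems}, Trans. Amer. Math. Soc. 363 (2011), 659--680.

\bibitem[DHP2]{DHP2} D. Dou, W. Huang and K. K. Park, \emph{Entropy dimension of measure preserving systems}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1312.7225.

\bibitem[DP]{DP} D. Dou and K. K. Park, \emph{Entropy dimension for deterministic walks in random sceneries}, arXiv:1809.02086.

\bibitem[FP]{FP} S. Ferenczi and K. K. Park, \emph{Entropy dimensions and a class of constructive examples}, Discrete Contin. Dyn. Syst. 17 (2007), 133--141.

\bibitem[He]{He} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem[KT]{KT} A. Katok and J.-P. Thouvenot, \emph{Slow entropy type invariants and smooth realization of commuting measure-preserving transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 323--338.

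\bibitem[Kh]{Kh} A. Ya. Khinchin, \emph{Continued Fractions}, Dover, 1997.

\bibitem[R]{R} D. Ralston, \emph{Substitutions and $1/2$-discrepancy of $\{n\theta+x\}$}, arXiv:1105.5810.

\bibitem[St]{St} R. P. Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. 576 (1989), 500--535.

\end{thebibliography}

\end{document}
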